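\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the Zhang--Ge theorem on linear diameter perfect Lee codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Following a question of Etzion, Horak and AlBdaiwi conjectured in 2012 that a diameter perfect Lee code $DPL(n,d)$ with $n\ge3$ and $d>4$ must have $(n,d)=(3,6)$. In 2022, Zhang and Ge disproved this, and showed that $3$ and $11$ are exactly the dimensions $n\ge3$ admitting a linear $DPL(n,6)$ code. Their proof is a long case analysis. In this paper, we give a short and elementary proof of their theorem. Its main ingredient is a quadratic identity satisfied by one element of a group ring. No small dimension has to be excluded separately, and no result on partial difference sets is needed.
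\end{abstract}

\section{Introduction}
The \emph{Lee weight} of $x\in\Z^n$ is $\|x\|=\sum_{i=1}^n|x_i|$, and the \emph{Lee distance} between $x$ and $y$ is $\|x-y\|$. Subsets of $\Z^n$ are called \emph{Lee codes}, and subgroups are called \emph{linear} Lee codes. A code is \emph{perfect} of radius $r$ when the \emph{Lee spheres}
\[S_{n,r}(x)=\{y\in\Z^n:\ \|x-y\|\le r\}\]
around its codewords partition $\Z^n$.

Golomb and Welch \cite{GW70} conjectured that this never happens for $n\ge3$ and $r\ge2$; the first fifty years of work on the problem are surveyed in \cite{HK18}. Leung and Zhou \cite{LZ20} settled the linear case of radius $2$ by a group ring method, which was later applied to almost perfect Lee codes \cite{XZ22} and to limited magnitude error balls \cite{ZLG23}. In two recent preprints, Chen, Huang and Luo present proofs of the conjecture for linear codes \cite{CHL1} and for arbitrary codes \cite{CHL2}.

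Diameter perfect codes, introduced in \cite{AAK01}, replace spheres by anticodes. An \emph{anticode of diameter $D$} is a set in which all distances are at most $D$. In $\Z^n$ the notion takes the following form \cite{E11,HA12}.

\begin{definition}
A code $C\subseteq\Z^n$ is a $DPL(n,d)$ code if distinct codewords are at distance at least $d$, and $\Z^n$ can be tiled by copies of a largest anticode of diameter $d-1$ so that every tile contains exactly one codeword.
\end{definition}

For odd $d$ these are the perfect codes, and the theorems of \cite{CHL1,CHL2,LZ20} concern this case. For $d=2r+2$, the \emph{double Lee sphere} $S_{n,r}(x)\cup S_{n,r}(y)$, where $\|x-y\|=1$, is a largest anticode of diameter $d-1$ (see \cite{AB08,HA12}). Etzion \cite{E11} asked whether $(3,6)$ is the only possible pair $(n,d)$ with $n\ge3$ and $d>4$, and Horak and AlBdaiwi \cite{HA12} conjectured that it is. Zhang and Ge found a second pair, and settled the linear case for $d=6$.

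\begin{theorem}[\cite{ZG22}]\label{mainthm}
Let $n\ge3$. A linear $DPL(n,6)$ code exists if and only if $n=3$ or $n=11$.
\end{theorem}

The only earlier proof that we know is the one in \cite{ZG22}. It turns a code into a subset $T$ of an abelian group of order $2n^2+1$ and, following \cite{LZ20}, studies $TT^{(2)}$ modulo $3$ and $TT^{(4)}$ modulo $5$. We keep this framework, and our case $n\equiv1\pmod3$ is essentially that of \cite{ZG22}. We replace the two long parts of the argument.
\begin{itemize}
\item For $n\equiv2\pmod 3$, the proof in \cite{ZG22} has five cases, according to how often the largest coefficient of $TT^{(2)}$ occurs. It also needs a theorem of Ma on partial difference sets and a separate argument for $n=5,8$. We show directly, from a quadratic identity and the characters of order $3$, that the group has exponent $3$.
\item For $n\equiv0\pmod3$, the proof in \cite{ZG22} has a different argument for each residue of $n$ modulo $5$, one of which requires the further product $TT^{(5)}$. We count the points of one translate of $T$, after which all five residues are read off from one table.
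\end{itemize}
Apart from standard algebra, we use only the above fact about anticodes and the existence of the ternary Golay code.

Section~\ref{prelimi} fixes notation and translates the problem into a group ring equation. Section~\ref{mainsec} contains the proof of Theorem~\ref{mainthm}.

\section{Preliminaries}\label{prelimi}
\subsection{Group rings}
Let $H$ be a finite abelian group, written multiplicatively with identity $e$. A subset of $H$ is identified with the sum of its elements in the group ring $\Z[H]$. For $A=\sum_g a_gg\in\Z[H]$, an integer $k$ and a character $\chi$ of $H$, put
\[|A|=\sum_g a_g,\qquad A^{(k)}=\sum_g a_gg^k,\qquad \chi(A)=\sum_g a_g\chi(g).\]
All three maps are ring homomorphisms. We have $AH=|A|H$, and $\chi(H)=0$ if $\chi$ is nontrivial. If $\gcd(k,|H|)=1$, then $g\mapsto g^k$ is an automorphism of $H$ preserving every subgroup. Finally, $A^p\equiv A^{(p)}\pmod p$ for every prime $p$.

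\subsection{From linear $DPL(n,6)$ codes to a group ring equation}
The reduction in this subsection is due to Zhang and Ge \cite{ZG22}, and builds on \cite{HA12}. We include a direct proof. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and let
\[S=\{x\in\Z^n:\ \|x\|=0\text{ or }2\},\]
a set of $2n^2+1$ vectors. Sorting points by the parity of their weight shows that the double sphere $D_i=S_{n,2}(0)\cup S_{n,2}(e_i)$ is the disjoint union of $S$ and $S+e_i$. In particular, it has $4n^2+2$ points.

\begin{theorem}\label{reduction}
A linear $DPL(n,6)$ code exists if and only if there are an abelian group $H$ and a homomorphism $\psi:\Z^n\to H$ that maps $S$ bijectively onto $H$.
\end{theorem}
\begin{proof}
Let $C$ be such a code. Every tile has diameter $5$, has $4n^2+2$ points and contains one codeword. Counting in large cubes, we see that $C$ has density $1/(4n^2+2)$. Thus $G=\Z^n/C$, which we write multiplicatively, has order $4n^2+2$. It is the direct product of a group of order $2$ and a subgroup $H$ of order $2n^2+1$.

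As $D_i$ has diameter $5$, the natural map $\phi:\Z^n\to G$ is injective on $D_i$. Hence $G=(e+\phi(e_i))\phi(S)$ in $\Z[G]$ for every $i$. Apply the character $\varepsilon:G\to\{\pm1\}$ with kernel $H$. Since $\varepsilon(G)=0$ and $\varepsilon(\phi(S))$ is odd, we get $\varepsilon(\phi(e_i))=-1$ for every $i$. So $\phi$ maps $S$ into $H$, and therefore bijectively onto $H$. Take $\psi$ to be $\phi$ followed by the projection onto $H$.

Conversely, given $\psi$, let $C$ be the kernel of the homomorphism
\[\Z^n\to\Z_2\times H,\qquad x\mapsto(\|x\|\bmod 2,\ \psi(x)).\]
This map is bijective on $D_1$, so the translates of $D_1$ by $C$ tile $\Z^n$, and each contains exactly one codeword. A codeword of weight less than $6$ has weight $0$, $2$ or $4$. It is then a difference of two elements of $S$ with the same image under $\psi$, and so it is zero.
\end{proof}

\begin{lemma}\label{setT}
Let $\psi$ be as in Theorem~\ref{reduction}, and let $T=\{\psi(\pm e_i):1\le i\le n\}$. Then $|H|=2n^2+1$, $|T|=2n$, $e\notin T$, $T^{(-1)}=T$, and
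\begin{equation}\label{basic}
T^2=2H-T^{(2)}+(2n-2)e.
\end{equation}
\end{lemma}
\begin{proof}
Put $t_i=\psi(e_i)$. The $2n$ elements $t_i^{\pm2}$ are distinct and different from $e$, hence so are the $t_i^{\pm1}$. With $R=\sum_{i<j}(t_i+t_i^{-1})(t_j+t_j^{-1})$, we have $H=e+T^{(2)}+R$ and $T^2=2ne+T^{(2)}+2R$. Eliminating $R$ gives (\ref{basic}).
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{mainsec}
We first establish the identities that are common to all $n$. We then show that $n\equiv1\pmod 3$ is impossible, that $n\equiv2\pmod3$ forces $n=11$, and that $n\equiv0\pmod3$ forces $n=3$. The last subsection exhibits the two codes.

Let $n\ge3$, and let $H$ and $T$ be as in Lemma~\ref{setT}. Put $c=2n-2$, $m=|T\cap T^{(2)}|$, and
\[U=T+TT^{(2)}-2H=\sum_{g\in H}u_gg.\]
By construction, $U^{(-1)}=U$, $|U|=c$, $u_e=m-2$, and $u_g\ge-2$ for all $g$.

\begin{lemma}\label{identities}
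We have
\begin{align}
TU&=(c-1)T^{(2)}+T^{(4)},\label{TU}\\
U^2&=U^{(2)}+(c-2)(T^{(2)}-T^{(4)})+c(c-1)e,\label{UU}\\
U+T^{(3)}&\equiv(n+1)(H-T)\pmod 3.\label{mod3}
\end{align}
\end{lemma}
\begin{proof}
Write $A\sim B$ if $A-B$ lies in the ideal of integer multiples of $H$. If $A\sim B$ and $|A|=|B|$, then $A=B$. Equation~(\ref{basic}) and its image under the automorphism $g\mapsto g^2$ give $T^2\sim ce-T^{(2)}$ and $(T^{(2)})^2\sim ce-T^{(4)}$. Since $U\sim T(e+T^{(2)})$, it follows that
\begin{align*}
TU&\sim(ce-T^{(2)})(e+T^{(2)})\sim(c-1)T^{(2)}+T^{(4)},\\
U^2&\sim(e+T^{(2)})TU\sim(c-1)T^{(2)}+T^{(4)}+(c-1)(ce-T^{(4)})+T^{(2)}T^{(4)}.
\end{align*}
As $U^{(2)}\sim T^{(2)}+T^{(2)}T^{(4)}$, both (\ref{TU}) and (\ref{UU}) hold up to $\sim$. They hold exactly, because the two sides have coefficient sum $2nc$ in (\ref{TU}) and $c^2$ in (\ref{UU}). Finally, multiplying (\ref{basic}) by $T$ gives $U+T^3=(2n-1)(2H+T)$, which reduces to (\ref{mod3}).
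\end{proof}

From $|U|=c$ and the coefficient of $e$ in (\ref{UU}), we obtain
\begin{equation}\label{moments}
\sum_{g\in H}u_g=c,\qquad \sum_{g\in H}u_g^2=c(c-1)+m-2.
\end{equation}
We will use such moments in the usual way, by summing a quadratic polynomial that is nonnegative on the relevant residue class.

\subsection{$n\equiv1\pmod{3}$}
\begin{proposition}\label{prop1}
The case $n\equiv1\pmod3$ does not occur.
\end{proposition}
\begin{proof}
The integer $(u_g+1)(u_g-2)$ is always at least $-2$. If $g$ is not among the at most $4n$ elements appearing in $T$ or $T^{(3)}$, then $u_g\equiv2\pmod3$ by (\ref{mod3}), and this integer is nonnegative. By (\ref{moments}) and $m\le 2n$,
\[-8n\le\sum_{g\in H}(u_g+1)(u_g-2)=m-12n+4\le-10n+4.\]
Thus $n\le2$, a contradiction.
\end{proof}

\subsection{$n\equiv2\pmod{3}$}
The next proof borrows two classical devices. It begins by deducing nonnegativity from a congruence, as in Hall's multiplier theorem for difference sets. It ends by comparing two nearby integers with restricted prime factors, as in the applications of Lloyd's theorem to perfect codes in the Hamming metric.

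\begin{proposition}\label{prop2}
If $n\equiv2\pmod3$, then $n=11$.
\end{proposition}
\begin{proof}
Let $E$ and $K$ be the kernel and the image of the map $g\mapsto g^3$ on $H$. Then $|E||K|=|H|$, and $E\ne\{e\}$ because $3$ divides $2n^2+1$.

\medskip
\noindent\textbf{Step 1: $U\in\Z[K]$.}
By (\ref{mod3}), the coefficients of $W=U+T^{(3)}$ are multiples of $3$. They are at least $-2$, so they are nonnegative. Let $\chi$ be any character of order $3$. Then $\lambda=\chi(T)$ is an integer, since $\chi(t)+\chi(t^{-1})\in\{2,-1\}$ for each $t$. Also $\chi(T^{(2)})=\chi(T^{(-1)})=\lambda$, so (\ref{basic}) gives
\begin{equation}\label{lambda}
\lambda^2+\lambda=2n-2.
\end{equation}
Hence $\chi(U)=\lambda+\lambda^2=|U|$. Clearly $\chi(T^{(3)})=|T^{(3)}|$, so $\chi(W)=|W|$. By nonnegativity, every element appearing in $W$ lies in $\ker\chi$. The kernels of the characters of order $3$ intersect in $K$. Thus $W\in\Z[K]$, and so $U=W-T^{(3)}\in\Z[K]$.

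\medskip
\noindent\textbf{Step 2: $K=\{e\}$.}
We first note that
\begin{equation}\label{cube}
t,t^2,t^4\in T\quad\Longrightarrow\quad t\in E.
\end{equation}
Indeed, $t^2$ has coefficient $1$ in $T^2$ by (\ref{basic}), so $t\cdot t=t^4\cdot t^{-2}$ forces $t=t^4$.

Since $c\ne2$, Step 1 and (\ref{UU}) show that $T^{(2)}-T^{(4)}\in\Z[K]$, and hence $T-T^{(2)}\in\Z[K]$. This means that $T\setminus K$ is closed under squaring, so $T\subseteq E\cup K$ by (\ref{cube}). By (\ref{basic}), every element of $H$ is a product of two elements of $T$. Therefore $H=EK$, and comparing orders gives $H=E\times K$.

Fix $z\in E\setminus\{e\}$. For $k\in K\setminus\{e\}$, write $zk$ as a product of two elements of $T$. As $zk\notin E\cup K$, one factor lies in $E$ and the other in $K$, so the factors are $z$ and $k$. Thus $K\setminus\{e\}\subseteq T$. Now (\ref{cube}) gives $K\subseteq E$, that is, $K=\{e\}$.

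\medskip
\noindent\textbf{Step 3: $n=11$.}
The two roots of (\ref{lambda}) are integers with sum $-1$; let $\lambda$ now denote the nonnegative one. Then
\[(\lambda^2+2)\big((\lambda+1)^2+2\big)=(2n-\lambda)(2n+\lambda+1)=4n^2+2=2|H|,\]
which is twice a power of $3$ by Step 2. So the ratio $((\lambda+1)^2+2)/(\lambda^2+2)$ has the form $2^{\pm1}3^j$ with $j\in\Z$. Being greater than $1$, it is at least $3/2$. This says that $\lambda^2\le4\lambda$, so $\lambda\le4$, and (\ref{lambda}) gives $n\in\{1,2,4,7,11\}$. Since $n\ge3$ and $n\equiv2\pmod3$, we have $n=11$.
\end{proof}

\subsection{$n\equiv0\pmod{3}$}
Here $|H|=2n^2+1$ is prime to $3$. It is also prime to $5$, as $n^2\equiv0,\pm1\pmod5$. Hence $T^{(3)}$, $T^{(4)}$ and $T^{(5)}$ are sets of $2n$ nonidentity elements. The first lemma recovers the description of $TT^{(2)}$ found in \cite{ZG22}.

\begin{lemma}\label{partition}
We have $T\cap T^{(2)}=\emptyset$. Moreover, $H$ is the disjoint union of $T$, $T^{(3)}$ and two sets $P,N$ such that
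\[U=P-2N,\qquad |P|=\tfrac43n^2-2n,\qquad |N|=\tfrac23n^2-2n+1.\]
\end{lemma}
\begin{proof}
By (\ref{moments}),
\[\sum_{g\in H}(u_g-1)(u_g+2)=m-8n.\]
Each term with $g\in T\cup T^{(3)}$ is at least $-2$. For the other $g$ we have $u_g\equiv1\pmod3$ by (\ref{mod3}), so their terms are nonnegative. One of these is the term $m(m-3)$ for $g=e$. Hence $m(m-3)\le m$, that is, $m\le4$. But $m=u_e+2$ is divisible by $3$, and $m$ is even because inversion pairs off the elements of $T\cap T^{(2)}$. So $m=0$.

The sum is now $-8n$, so all the above estimates are equalities. Thus $T$ and $T^{(3)}$ are disjoint, $u_g\in\{-1,0\}$ on their union, and $u_g\in\{1,-2\}$ elsewhere. On the union, (\ref{mod3}) gives $u_g\equiv0\pmod3$, so $u_g=0$. Let $P$ and $N$ be the sets where $u_g=1$ and $u_g=-2$, respectively. Their sizes follow from $|P|-2|N|=2n-2$ and $|P|+|N|=2n^2+1-4n$.
\end{proof}

Write $TT^{(4)}=\sum_{g\in H}b_gg$, and put $q(x)=(x-2)(x-3)$. Part (2) of the next lemma is a form of a count in \cite{ZG22}. Part (1) is what allows us to treat the residues of $n$ modulo $5$ together.

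\begin{lemma}\label{bounds}
The following inequalities hold.
\begin{enumerate}
\item[(1)] $\sum_{g\in N}b_g\le2|N|-2$ and $\sum_{g\in P}b_g\le2|P|-2n$.
\item[(2)] $\sum_{g\in H}q(b_g)\le6|N|+6n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $h=t^4$ with $t\in T$. Then $h\ne e$, and $h\notin T^{(2)}$ since $T\cap T^{(2)}=\emptyset$. The coefficients of $h$ in (\ref{TU}) and (\ref{basic}) give
\[|hT\cap P|-2|hT\cap N|=1,\qquad |hT\cap T|=2.\]
The set $hT$ also contains $t^3\in T^{(3)}$, so at most $2n-3$ of its points lie in $P\cup N$. Thus $3|hT\cap N|+1\le2n-3$. Since $3\mid n$, we obtain
\[|hT\cap N|\le\tfrac23n-2,\qquad |hT\cap P|\le\tfrac43n-3.\]
Summing over the $2n$ elements $h\in T^{(4)}$ proves (1).

(2) The sum $\sum_g b_g^2$ is the coefficient of $e$ in
\[T^2(T^{(4)})^2=(2H-T^{(2)}+ce)(2H-T^{(8)}+ce),\]
which is $4|H|-8+c^2+|T^{(2)}\cap T^{(8)}|\le12n^2-6n$. As $\sum_g b_g=4n^2$, we get
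\[\sum_{g\in H}q(b_g)\le12n^2-6n-20n^2+6(2n^2+1)=6|N|+6n.\qedhere\]
\end{proof}

\begin{proposition}\label{prop3}
If $n\equiv0\pmod3$, then $n=3$.
\end{proposition}
\begin{proof}
Squaring (\ref{basic}) and using $(T^{(2)})^2=2H-T^{(4)}+ce$, we find
\[T^4+T^{(4)}=(8n^2-2)H+c(c+1)e-2cT^{(2)}.\]
Multiply by $T$, and substitute $TT^{(2)}=T+2T^{(3)}+3P$ from Lemma~\ref{partition}. This gives
\[TT^{(4)}+T^{(5)}\equiv(n^3+n)H+(1-n^2)T+(n-1)(2T^{(3)}+3P)\pmod5.\]
Let $w_g\ge0$ be the coefficient of $g$ on the left, so that $w_g=b_g+1$ on $T^{(5)}$ and $w_g=b_g$ elsewhere. The residues of $w_g$ modulo $5$ are as follows.
\[
\begin{array}{l|ccccc}
n\bmod5&0&1&2&3&4\\\hline
g\in N&0&2&0&0&3\\
g\in T&1&2&2&2&3\\
g\in T^{(3)}&3&2&2&4&4\\
g\in P&2&2&3&1&2
\end{array}
\]
Note that $q(x)\ge0$ for every integer $x$, that $q(x)\ge2$ if $x\equiv\pm1\pmod5$, and that $q(x)\ge6$ if $x\equiv0\pmod5$.

Suppose that $n\not\equiv3\pmod5$. Then $w_g\ge2$ on $P$, and Lemma~\ref{bounds}(1) yields
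\[2|P|\le\sum_{g\in P}w_g\le2|P|-2n+|P\cap T^{(5)}|\le 2|P|.\]
Hence $T^{(5)}\subseteq P$, and $w_g=2$ on $P$. The latter excludes $n\equiv2\pmod5$. On $N$ we now have $w_g=b_g$, and the average of these numbers is less than $2$ by Lemma~\ref{bounds}(1). This excludes $n\equiv1,4\pmod5$. So $n\equiv0\pmod 5$. Then $b_g\equiv0\pmod5$ on $N$, and $b_g\equiv1\pmod5$ on the $4n$ elements of $T\cup T^{(5)}$. It follows that $\sum_g q(b_g)\ge6|N|+8n$, contrary to Lemma~\ref{bounds}(2).

Therefore $n\equiv3\pmod5$. For $g\notin T^{(5)}$, the table gives $q(b_g)\ge6$ if $g\in N$, and $q(b_g)\ge2$ if $g$ is one of the $\frac43n^2$ elements of $P\cup T^{(3)}$. For $g\in T^{(5)}$ these bounds drop by at most $4$, because $b_g\equiv-1\pmod5$ on $N\cap T^{(5)}$. By Lemma~\ref{bounds}(2),
\[6|N|+\tfrac83n^2-8n\le6|N|+6n.\]
Thus $n<6$, and so $n=3$.
\end{proof}

\subsection{The two sporadic codes}
Both codes are known. For $n=3$ see \cite{E11}. The code for $n=11$ is that of \cite{ZG22}, where it is described by means of the field $\mathbb{F}_{3^5}$.

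\begin{proposition}\label{prop4}
Linear $DPL(3,6)$ and $DPL(11,6)$ codes exist.
\end{proposition}
\begin{proof}
We apply Theorem~\ref{reduction}, writing $H$ additively. For $n=3$, take $H=\Z_{19}$ and $\psi(x)=x_1+7x_2+8x_3$. The vectors $2e_i$ map to $2,-5,-3$. For $i<j$, the vectors $e_i+e_j$ map to $8,9,-4$, and the vectors $e_j-e_i$ map to $6,7,1$. These values, their negatives and $0$ are the $19$ elements of $H$.

For $n=11$, take $H=\mathbb{F}_3^5$, and let $\psi(x)$ be the syndrome of $x\bmod3$ with respect to the ternary Golay code, a linear $[11,6,5]$ code over $\mathbb{F}_3$ \cite{G49}. The $243$ vectors of $S$ reduce modulo $3$ to distinct words of Hamming weight at most $2$. Their syndromes are therefore distinct, and exhaust $H$.
\end{proof}

Together with Theorem~\ref{reduction} and Lemma~\ref{setT}, Propositions~\ref{prop1}, \ref{prop2}, \ref{prop3} and~\ref{prop4} prove Theorem~\ref{mainthm}.

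\end{document}
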